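# Connecting orbits with prescribed oscillations and truncated snaking in the Nonlinear Schrödinger Equation with quartic dispersion

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider stationary pulses of the generalized nonlinear Schrödinger equation (GNLSE) with quadratic dispersion $\beta_2\ge0$ and negative quartic dispersion. Bandara, Giraldo, Broderick and Krauskopf found numerically that the origin and three primary periodic orbits of the profile equation are joined by heteroclinic connections. They conjectured that every path through these connections is followed by solitons with arbitrary numbers of oscillations. We prove this for all $0\le\beta_2\le1/\sqrt6$ in their normalization, a range that contains both pure quartic dispersion and their reference value $\beta_2=0.4$. The primary periodic orbits are shown to be unique and of saddle type, and every admissible word in three letters is realized, extremum by extremum, by a solution. We also prove that the homoclinic snaking is truncated: an integer invariant keeps every branch of multi-peaked solitons away from the Hamiltonian Hopf bifurcation. The proofs need no computer assistance.

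## 1. Introduction

The observation of pure quartic solitons [1] has drawn attention to waveguides in which fourth-order dispersion competes with second-order dispersion and the Kerr effect. The pulse envelope $\Psi(Z,t)$ then obeys the GNLSE
$$\Psi_Z=i\gamma|\Psi|^2\Psi-i\frac{\beta_2}{2}\Psi_{tt}+i\frac{\beta_4}{24}\Psi_{tttt}.$$
As in [2, 3] we take $\Psi=u(t)e^{i\mu Z}$ with real $u$, and normalize $(\beta_4,\gamma,\mu)=(-1,1,1)$. In the variable $x=24^{1/4}t$ the profile satisfies
$$u''''+Pu''+f(u)=0,\qquad f(u)=u-u^3,\qquad P=\sqrt6\,\beta_2. \tag{1}$$
This equation conserves the energy
$$E=u'u'''-\tfrac12u''^2+\tfrac P2u'^2+F(u),\qquad F(u)=\tfrac12u^2-\tfrac14u^4. \tag{2}$$
It has the reversibilities $R_1:u(x)\mapsto u(-x)$ and $R_2:u(x)\mapsto-u(-x)$. Solitons are homoclinic orbits to the origin $\mathbf 0$, and they have $E=0$. The origin is a saddle-focus between the Belyakov–Devaney point **BD** at $P=-2$ and the Hamiltonian Hopf point **HH** at $P=2$. We measure the distance to **HH** by $\delta=1-P^2/4$.

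Bandara et al. [2, 3, 4] explored this range by numerical continuation. Their picture rests on three single-loop periodic orbits with $E=0$: an orbit $\Gamma_*$ with both symmetries, and a pair $\Gamma_1^\pm$ around the equilibria $u=\pm1$. They computed EtoP connections between $\mathbf 0$ and these orbits, and PtoP connections between the orbits. Nearby they found *generalized solitons*, which have periodic tails, and *multi-oscillation solitons*, which visit several periodic orbits before they decay. They conjectured that any succession of visits occurs, with any numbers of loops, and left a proof of the connections as an open problem [3]. All computed branches, except those of two primary solitons, turned back before **HH**. They call this truncated homoclinic snaking.

Earlier analytical work concerns other regimes. Devaney's horseshoe [5] and the multi-pulses of Parker and Aceves [6] consist of widely separated copies of a nondegenerate pulse. They return close to $\mathbf 0$ between humps, which the primary periodic orbits do not. For the quadratic nonlinearity, Buffoni, Champneys and Toland [7] established such a horseshoe for $P$ slightly above $-2$, and observed the truncation numerically. Bridges et al. [8] recently computed further PtoP connections of (1). They also derived a normal form for such connections near a codimension-two point, but did not find such a point in (1). For related Swift–Hohenberg equations, there are computer-assisted proofs of chaos [9] and of snaking [10].

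In this paper we prove three results.

- For $0\le P\le1$, that is, for $0\le\beta_2\le1/\sqrt6\approx0.408$, the primary periodic orbits are unique and of saddle type (Theorem 1).
- In the same range, all EtoP and PtoP connections between $\mathbf 0$, $\Gamma_*$ and $\Gamma_1^\pm$ exist. So do generalized and multi-oscillation solitons with any prescribed visits and numbers of loops, which need not be large (Theorem 2 and its corollary).
- On the whole range $0\le P<2$, no branch of multi-peaked solitons approaches **HH** (Theorem 3).

Our tool is the reduction of (1) to a recurrence relation for the extrema of $u$. This reduction and the twist property behind it are due to van den Berg and Vandervorst [11]; see also [12]. The use of $u$ as independent variable follows Peletier and Troy [13]. What we add are explicit barriers for the recurrence, concavity estimates that give convergence to the periodic orbits, and an invariant of soliton branches.

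Section 2 sets up the recurrence and the barriers. Section 3 treats the primary periodic orbits, and Sec. 4 constructs the connections and solitons. Truncation is proved in Sec. 5, and Sec. 6 lists what remains open.

## 2. Laps and the recurrence for the extrema

Unless stated otherwise, $0\le P<2$ and solutions are nonconstant with $E=0$. At a zero of $u'$ we have $u''^2=2F(u)$. Hence $|u|\le\sqrt2$ there, and the zero is simple unless $u\in\{0,\pm\sqrt2\}$. A maximum of $|u|$ cannot equal $\sqrt2$, since then $u''=u'''=0$ and $uu''''>0$. Thus solitons and periodic solutions stay in $|u|<\sqrt2$, where $F\ge0$. A zero of $u'$ with $u=0$ is double, because $u'''\ne0$.

We list the zeros of $u'$ with multiplicity and define the *amplitudes* $A_n=u$ at a maximum, $A_n=-u$ at a minimum, and $A_n=A_{n+1}=0$ at a double zero. A negative amplitude is a positive minimum or a negative maximum.

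On the stable eigenspace of $\mathbf 0$, successive amplitudes are positive and have a constant ratio less than one. They are therefore positive and strictly decreasing on a local stable manifold, whose size is locally uniform in $P$. We call this, together with its mirror image on the unstable manifold, the *tail property*.

### 2.1 The twist property

For $-\sqrt2<a<b<\sqrt2$, a *lap* from $a$ to $b$ is a solution on an interval $[0,T]$ with $u(0)=a$, $u(T)=b$, $u'>0$ inside and $u'=0$ at both ends. On a lap, $z=u'^2$ is a function of $u$, and (2) becomes
$$\mathcal E[z]:=\tfrac12zz_{uu}-\tfrac18z_u^2+\tfrac P2z+F(u)=0.$$
A positive function is a *subsolution* if $\mathcal E\ge0$ and a *supersolution* if $\mathcal E\le0$. For $\rho=z^{3/4}$ we have
$$\frac{\rho_{uu}}{\rho}=\frac{3}{2z^2}\Big(\mathcal E[z]-F-\frac P2z\Big). \tag{3}$$
In particular, $\rho$ is strictly concave on a lap.

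Let $z_1$ be a subsolution and $z_2$ a supersolution. By (3), the Wronskian $w=\rho_2^2(\rho_1/\rho_2)_u$ increases strictly wherever $z_1>z_2$. So $z_1/z_2$ has no local maximum greater than one. This gives the *comparison principle*: $z_1\le z_2$ on an interval if $\limsup z_1/z_2\le1$ at both of its ends.

Suppose a lap starts at $a\neq0$, and put $q=\sqrt{2F(a)}$, $y=u'''(0)$ and $s=u-a$. Taylor expansion in $x$ gives the differentiable expansion
$$z=2qs+\tfrac43\sqrt{2/q}\;y\,s^{3/2}+O(s^2). \tag{4}$$

**Lemma 1** (cf. [11]). *For $a\ne0$ and $a<b<\sqrt2$ there is exactly one lap from $a$ to $b$. Its initial value $y(a,b)=u'''(0)$ is continuous and strictly increasing in $b$.*

*Proof.* Follow the solution with initial data $(a,0,q,y)$ until $u'$ vanishes or $u$ reaches $\sqrt2$, and let $b(y)$ be the final value of $u$. One of these events occurs. Otherwise $u$ would tend monotonically to an equilibrium with $E=0$, contrary to the tail property.

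The function $b(y)$ is lower semicontinuous by continuous dependence on the data. It is upper semicontinuous because the concave function $\rho$ lies below its tangents, and a tangent taken near the end of a lap vanishes near that end. From $u'=qx+\frac12yx^2+O(x^3+|y|x^4)$ we see that $b(y)\to a$ as $y\to-\infty$, and that $b(y)=\sqrt2$ for large $y$.

Let $y_1>y_2$. By (4), $z_1/z_2$ starts at one and initially exceeds one. Hence $w$ is positive and increasing as long as both laps last, and $b(y_1)\ge b(y_2)$. At a common end $b<\sqrt2$ we would have $w\to0$. This follows from the analogue of (4) if $b\ne0$, and from the boundedness of $\rho_u=\frac32u''/\sqrt{u'}$ if $b=0$. So $b(y)$ increases strictly until it reaches $\sqrt2$. ∎

For $A\ne0$ and $A+B>0$ define
$$g(A,B)=-y(-A,B).$$
This function is **strictly decreasing in $B$**. By $R_1$ and $R_2$, every monotone piece of a solution is a reflected lap. Where two pieces meet, $u$, $u'$ and $u''$ match automatically, and $u'''$ matches exactly when
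$$g(A_n,A_{n-1})+g(A_n,A_{n+1})=0. \tag{5}$$
Thus (5) holds along a solution wherever $A_n\neq0$.

Conversely, a sequence that satisfies (5), with $0<|A_n|<\sqrt2$ and $A_n+A_{n+1}>0$, defines a solution. Its laps fill the real line, since the critical points of a bounded nonconstant solution cannot accumulate, by analyticity.

### 2.2 Variation of a lap

Take a smooth family of laps with nonzero end values, and let $v$ be its derivative with respect to the parameter. Choose constants $\alpha,\nu$ so that $v=\alpha u+\nu$ at both ends. Then $v=\alpha u+\nu-\xi u'$ with $\xi$ smooth on $[0,T]$, and the ends move in $x$ at the rate $\xi$. For $\tau=\xi'$, linearizing $E=0$ gives
$$-(z\tau')'+N\tau=\tfrac12\alpha u^4-\nu f(u),\qquad N=4F(u)+Pz. \tag{6}$$
The value of $u'''$ at either end changes at the rate
$$v'''+\xi u''''=(\alpha-3\tau)u'''-3\tau'u''. \tag{7}$$
An integral $\int k(u)\,dx$ over the lap changes at the rate $\int[k'(u)(\alpha u+\nu)+k(u)\tau]\,dx$. Multiplying (6) by $\tau$ yields
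$$\int\big(\tfrac12\alpha u^4-\nu f\big)\tau\,dx=\int(z\tau'^2+N\tau^2)\,dx\ge0. \tag{8}$$
If $\alpha=\nu=0$, then $\tau=0$ and (7) vanishes. Hence $db/dy\neq0$, so $y(a,b)$ is smooth, with $y_b>0$, for $ab\ne0$.

Let $J(a,b)=\int(\frac12u''^2-\frac P2u'^2+F)\,dx$ be the action of the lap. Integration by parts and $E=0$ give $J_a=u'''(0)$ and $J_b=-u'''(T)$. Since $J(a,b)=J(-b,-a)$, we have
$$J_a=-g(-a,b),\qquad J_b=g(b,-a),\qquad J_{ab}>0.$$

Integrating (1) against $1$ and against $u$ gives
$$J_a+J_b=\int f\,dx,\qquad aJ_a+bJ_b=2J-\tfrac12\int u^4dx.$$
Differentiate these identities with $(\alpha,\nu)=(0,1)$ and $(1,0)$, respectively, and use (8). We obtain
$$J_{aa}+2J_{ab}+J_{bb}\le\int(1-3u^2)\,dx, \tag{9}$$
and, at critical points of $J$,
$$a^2J_{aa}+2abJ_{ab}+b^2J_{bb}\le-2\int u^4dx<0. \tag{10}$$

### 2.3 Barriers

**Lemma 2.**

- (a) $g(\frac89,\frac43)>0$ *if $P\le1$, and* $g(1,\frac43)>0$ *if* $P\le\frac35$.
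- (b) $g(A,-\frac45)<0$ *for* $\frac43\le A<\sqrt2$.
- (c) $g(-a,B)>0$ *for* $\frac45\le a\le1$ *and* $a<B<\sqrt2$, *if* $P\le1$.
- (d) $g(-a,\frac89)<0$ *for all small* $a>0$.
- (e) *For $A>0$, we have* $g(A,A)\ge0$ *if* $A^2=\delta$, *and* $g(A,A)\le0$ *if* $A^2=2\delta<2$.

*Proof.* Fix the first argument $A$ of $g$, and put $s=u+A$ and $q=\sqrt{2F(A)}$. Let $\zeta=2qs+O(s^2)$ be a polynomial that is positive on $(0,s_0)$.

If $\zeta$ is a supersolution there and $A+B<s_0$, then the lap from $-A$ to $B$ has $z\le\zeta$, so $y\le0$ by (4). As $B$ can be increased slightly, $g(A,B)>0$. In the same way, if $\zeta$ is a subsolution with $\zeta(s_0)=0$, then $g(A,B)<0$ for $A+B>s_0$.

For the first claim of (a) we have $q=\frac{56}{81}$, and we take
$$\zeta=\tfrac{112}{81}s-\tfrac34s^2+\tfrac14s^3-\tfrac1{12}s^4,\qquad s_0=\tfrac94>\tfrac89+\tfrac43.$$
The quotient $\zeta/s$ is decreasing and is positive at $s_0$. Since $\mathcal E$ increases with $P$, it suffices to consider $P=1$, where
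$$\frac{\mathcal E[\zeta]}{s}=-\frac{10}{729}-\frac{s}{864}-\frac{241}{7776}s^2-\frac{s^3}{384}+\frac{s^3}{36}\Big(\frac94-s\Big)^2.$$
On $[0,\frac94]$ we have $s(\frac94-s)^2\le\frac{27}{16}$ and $s^2(\frac94-s)^2\le(\frac98)^4$. Using these two bounds with weights $\frac25$ and $\frac35$, the last term is at most $0.01875s^2+0.0267s$. Hence
$$\mathcal E[\zeta]/s\le-0.0137+0.0256s-0.0122s^2<0,$$
because the discriminant is negative.

All other barriers are parabolas $\zeta=2qs-ks^2$, for which $s_0=2q/k$ and
$$\mathcal E[\zeta]=F(u)-F(A)+\tfrac12(P-k)\zeta.$$
For the second claim of (a) take $k=\frac35$. Then $\mathcal E\le0$ because $F\le F(1)$, and $s_0=\frac53\sqrt2>\frac73$.

For (b) take $k=2$, so that $s_0=q\le\frac49<A-\frac45$. Then
$$\mathcal E/s\ge A^3-A-2q+\tfrac12(5-3A^2)s+As^2-\tfrac14s^3\ge\tfrac4{27}-\tfrac12s+s^2>0.$$

For (c) and (d), where $A=-a$, put
$$\chi(s)=f(a)-\tfrac12q+\big(\tfrac12f'(a)+\tfrac14k\big)s-as^2-\tfrac14s^3.$$
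In (c) take $k=\frac32$. Here $f(a)\le0.288$, $q>0.65$ and $f'(a)\le-0.92$, so $\mathcal E/s\le\chi<0$ and $s_0>\sqrt2-a$. In (d) take $k=\frac12$. As $a\to0$ we have $f(a)\sim q\sim a$ and $s_0=4q\to0$, so $\mathcal E/s\ge\chi>0$ on $(0,s_0)$.

For (e) take $k=\sqrt{1-A^2/2}$, so that $s_0=2A$ and
$$\mathcal E=\tfrac12(A^2-u^2)\big(Pk-2+A^2+\tfrac12u^2\big).$$
If $A^2=\delta$, then $Pk=2\sqrt{(1-A^2)(1-A^2/2)}\le2-\frac32A^2$, so $\mathcal E\le0$. If $A^2=2\delta$, then $Pk=2-A^2$, so $\mathcal E\ge0$. Now let $B\to A$. ∎

For $P\le1$ we set $\theta=1$ if $P\le\frac35$, and $\theta=\frac89$ otherwise.

## 3. The primary periodic orbits

A periodic orbit is *single-loop* if $u'$ has two zeros per period. By (5), such orbits correspond to the critical points $(a,b)$ of $J$. Two consecutive extrema serve as coordinates on a Poincaré section, because $J_{ab}>0$. Linearizing (5) shows that the area-preserving return map has trace
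$$4J_{aa}J_{bb}/J_{ab}^2-2. \tag{11}$$
In particular, the orbit is a saddle if the Hessian of $J$ is definite.

**Theorem 1.**

1. *For $0\le P<2$ there is exactly one single-loop orbit $\Gamma_*$ with $E=0$ that is invariant under $u\mapsto-u$. Its amplitude satisfies $\delta\le A_*^2\le2\delta$.*
2. *The orbit $\Gamma_*$ is a saddle for $P\le1$. Its multipliers lie on the unit circle for $P\ge\sqrt{10/3}$.*
3. *For $0\le P\le1$ there is exactly one positive single-loop orbit $\Gamma_1^+$ with $E=0$. It is a saddle, and so is $\Gamma_1^-=-\Gamma_1^+$.*

These are the primary orbits of [3]. Indeed, $F(u)\ge E$ at every extremum, so the family born at $u=1$ remains positive until it reaches $E=0$.

### 3.1 The orbit $\Gamma_*$

**Lemma 3.** *If $P\le1$ and $-a,b\in[\theta,\frac43]$, then $\int(1-3u^2)\,dx<0$ on the lap from $a$ to $b$.*

*Proof.* We have $dx=m(u)\,du$, where $m=z^{-1/2}=\rho^{-2/3}$ is strictly convex. Hence $m(u)+m(-u)$ increases for $u>0$. If $\theta=1$, the claim follows from $\int_0^1(1-3u^2)\,du=0$.

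Now let $\frac35<P\le1$. We show that the integral over $0<u<b$ is negative. The part $u<0$ is symmetric.

The function $z_-=0.36-0.3u^2-0.2u^4$ has its zeros in $(-\frac89,\frac89)$. Between them,
$$\mathcal E[z_-]\ge u^2(0.023-0.01u^2+0.16u^4)\ge0,$$
so $z\ge z_-$. Since $z_-^{-1/2}$ is convex in $u^2$, checking the end points gives $m\le\frac53+\frac65u^2$ for $u^2\le\frac13$. Therefore
$$\int_0^{1/\sqrt3}(1-3u^2)\,m\,du\le\tfrac1{\sqrt3}\big(\tfrac{10}9+\tfrac4{75}\big)<0.68.$$

Next take $z_+=\frac45(b-u)(u+\frac43)$ and $r=\frac12(b+\frac43)\ge\frac{10}9$. Between the zeros of $z_+$,
$$\mathcal E[z_+]=F-\tfrac8{25}r^2+\tfrac12\big(P-\tfrac45\big)z_+\le\tfrac14-\tfrac6{25}r^2<0.$$
At these zeros the slope of $z_+$ has modulus $\frac85r>\sqrt2\ge2\sqrt{2F}$. Hence $z\le z_+\le\frac45(b+\frac43)(b-u)$, and
$$\int_{1/\sqrt3}^b(3u^2-1)\,m\,du\ge\int_0^{0.3}\frac{3(b-s)^2-1}{\sqrt{\frac45(b+\frac43)s}}\,ds.$$
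The last integrand increases with $b$. At $b=\frac89$ the integral equals $\frac34\sqrt{0.3}\,\big(\frac{74}{27}-\frac{16}{15}+\frac{27}{250}\big)>0.73$. ∎

*Proof of Theorem 1, parts 1 and 2.* Put $G(A)=g(A,A)=\frac12\frac{d}{dA}J(-A,A)$ for $A>0$. By (10), $G'<0$ at every zero of $G$. By Lemma 2(b) and (e), there is exactly one zero $A_*$, it obeys the stated bounds, and
$$G(A)>0\ \text{ for }A<A_*,\qquad G(A)<0\ \text{ for }A>A_*. \tag{12}$$

At $(-A_*,A_*)$ we have $J_{aa}=J_{bb}$, and (10) gives $J_{aa}-J_{ab}<0$. If $P\le1$, then $\theta<A_*<\frac43$ by Lemma 2. So (9) and Lemma 3 give $J_{aa}+J_{ab}<0$, and the Hessian is negative definite.

If $P^2\ge\frac{10}3$, then $A_*^2\le2\delta\le\frac13$. By (2), $\varphi=\sqrt{u'}$ satisfies $\varphi''+\frac P4\varphi\le0$ on the lap, so $T\le2\pi/\sqrt P$ by Sturm comparison. The duration of the lap from $-A_*+c$ to $A_*+c$ is even in $c$. Its variation at $c=0$ therefore has $v=1$ and $v'=0$ at both ends, and
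$$2(J_{aa}+J_{ab})=v'''(0)-v'''(T)=\int\big[v''^2-Pv'^2+(1-3u^2)v^2\big]dx.$$
This is positive by Wirtinger's inequality for the mean-zero periodic function $v'$. Thus $|J_{aa}|<J_{ab}$, and the trace (11) lies in $[-2,2)$. ∎

### 3.2 The orbits $\Gamma_1^\pm$

*Proof of Theorem 1, part 3.* We first show that every critical point of $J$ with $0<a<b$ is a nondegenerate maximum.

Since $\int f\,dx=0$, we have $a<1<b$. The function $u'''+Pu'$ vanishes at both ends of the lap and has derivative $-f(u)$, so it is nonpositive. Then (2) gives
$$u''^2+Pz\le2F\le u^2. \tag{13}$$

Regard $h=-f/N$ as a function of $u\in[a,b]$. Using $z_u=2u''$ we find
$$N^2h_u=u^2(2-u^2+u^4)-\big(Pzf'-2Pfu''\big).$$
For $u\le1$, the last bracket is at most $(1-u^2)(Pz+2u|u''|)\le2u^2(1-u^2)$, by $P\le1$ and (13). For $u>1$ it is at most $2u^2(u^2-1)$. Since $2|1-u^2|<2-u^2+u^4$ for $u\ne0$, we get $h_u>0$ on $[a,b]$.

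Now vary the lap with $(\alpha,\nu)=(0,1)$ and put $\sigma=z\tau'$. By (6),
$$\sigma'=N(\tau-h),\qquad(\sigma'/N)'=\sigma/z-h_uu'.$$
The second equation excludes a nonpositive interior minimum of $\sigma$. As $\sigma$ vanishes at both ends, $\tau'>0$ inside the lap.

Suppose $\tau'=0$ at an end. Comparing second-order Taylor coefficients in the first equation, where $N=2u''^2$ at that end, gives $\tau''=-\frac12h_uu''$. This makes $\tau'$ negative just inside the lap, a contradiction. So $\tau'>0$ at both ends.

By (7), $J_{aa}+J_{ab}<0$ and $J_{ab}+J_{bb}<0$. Since $J_{ab}>0$, the Hessian is negative definite.

Next, Lemma 2(c) shows that such a critical point has $a<\frac45$, and then Lemma 2(b) gives $b<\frac43$. So it lies in the rectangle
$$\mathcal R=[\eta,\tfrac45]\times[\tfrac89,\tfrac43]$$
once $\eta>0$ is small. By Lemma 2(a)–(d), $\nabla J$ points strictly inward on $\partial\mathcal R$. The indices of its zeros thus sum to one, and each index is $+1$. Hence there is exactly one zero, for every small $\eta$. ∎

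## 4. Connecting orbits and their associated solitons

We label an extremum according to its amplitude:
$$\mathsf L:\ \tfrac89<A_n<\tfrac43,\qquad \mathsf S:\ 0<A_n<\tfrac89,\qquad \mathsf W:\ -\tfrac45<A_n<0.$$
The letters stand for large, small and wrong-signed. Thus $\Gamma_*$ has the itinerary $\dots\mathsf{LLL}\dots$, and $\Gamma_1^\pm$ have the itinerary $\dots\mathsf{LWLW}\dots$.

A bi-infinite word is *admissible* if it contains an $\mathsf L$ and both neighbors of each $\mathsf W$ are $\mathsf L$. A *block* is a subword of the form $\mathsf{SS}\dots$, $\mathsf{LL}\dots$ or $\mathsf{LWLW}\dots$. The *depth* of a letter is its distance from the ends of its block.

**Theorem 2.** *Let $0\le P\le1$. Every admissible word is the itinerary of a solution of (1) with $E=0$ and maxima at even $n$. These solutions can be chosen with the following properties.*

1. *A periodic word gives a periodic solution. A palindrome gives an $R_1$-symmetric solution if its center is a letter, and an $R_2$-symmetric solution if its center lies between two letters.*
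2. *As the depth tends to infinity, the amplitudes in the three kinds of blocks tend to $0$, to $A_*$, and to those of $\Gamma_1^\pm$, uniformly over all words. In particular, along a half-infinite block the solution converges to $\mathbf 0$, $\Gamma_*$ or $\Gamma_1^\pm$.*

### 4.1 Realization of words

By the tail property there is a sequence $\frac89>e_0>e_1>\dots>0$ that satisfies (5) at every $j\ge1$. Fix a small $\eta$ as in Sec. 3.2. To position $n$ of the word we assign the interval
$$I_n=[\theta,\tfrac43]\ \text{ for }\mathsf L,\qquad I_n=[e_j,\tfrac89]\ \text{ for }\mathsf S,\qquad I_n=[-\tfrac45,-\eta]\ \text{ for }\mathsf W,$$
where $j$ is the distance to the nearest $\mathsf L$. On $\prod I_n$ we have $A_n\neq0$ and $A_n+A_{n+1}>0$, so the left side $Q_n$ of (5) is continuous there. Since $g$ decreases in its second argument, $Q_n$ has the following signs on the faces.

- **Letter $\mathsf L$.** The neighbors lie in $[-\frac45,\frac43]$. By Lemma 2(a) and (b), $Q_n>0$ at $A_n=\theta$ and $Q_n<0$ at $A_n=\frac43$.
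- **Letter $\mathsf W$.** The neighbors lie in $[\frac89,\frac43]$. By Lemma 2(c) and (d), $Q_n>0$ at $A_n=-\frac45$ and $Q_n<0$ at $A_n=-\eta$.
- **Letter $\mathsf S$.** By Lemma 2(a), $Q_n>0$ at $A_n=\frac89$. One neighbor is at least $e_{j-1}$ and the other is at least $e_{j+1}$, so $Q_n\le0$ at $A_n=e_j$.

The Poincaré–Miranda theorem states that a continuous map on a box has a zero if each component has weakly opposite signs on the corresponding pair of faces. Freeze $A_n\in I_n$ for $|n|>K$ and apply it to the remaining variables. A convergent subsequence as $K\to\infty$ solves (5) for all $n$. The strict signs above show that the solution has the required itinerary.

The same argument applies within the sequences that share all shift and reflection symmetries of the word. Reflection about a letter forces $u'''=0$ at that extremum. Reflection between two letters gives a lap from $-A$ to $A$, which is odd about its midpoint by Lemma 1. This proves part 1.

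### 4.2 Convergence along blocks

Below, upper and lower limits are taken over all solutions just constructed, as the depth in a given kind of block tends to infinity. The neighbors of a letter of depth $k$ have depth at least $k-1$, so we can pass to the limit in (5) by monotonicity of $g$.

*Blocks of $\mathsf S$.* Let $M\le\frac89$ be the upper limit of the amplitudes. If $M>0$, then (5) gives $G(M)\le0$. This contradicts (12), because $A_*>\frac89$. So $M=0$.

*Blocks of $\mathsf L$.* Write the upper and lower limits as $r+c$ and $r-c$. From (5),
$$g(r+c,r-c)\ge0\ge g(r-c,r+c).$$
Hence the even function $\phi(t)=J(-r+t,r+t)$ has $\phi'(c)\ge0$. By (9) and Lemma 3, $\phi''<0$ on $[-c,c]$. This forces $c=0$, and then $G(r)=0$, so $r=A_*$.

*Blocks of $\mathsf{LW}$.* Write $a=-A_n$ at a $\mathsf W$ and $b=A_n$ at an $\mathsf L$. Let $\overline X=(\overline a,\overline b)$ and $\underline X=(\underline a,\underline b)$ be the upper and lower limits, which lie in $\mathcal R$. By (5) and $J_{ab}>0$, both components of $\nabla J$ are nonnegative at $\overline X$ and nonpositive at $\underline X$.

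Maximize $J$ over the points $X\in\mathcal R$ with $X\ge\overline X$ componentwise. Since $J_{ab}>0$, the gradient points weakly inward on the boundary of this smaller rectangle. So the maximizer is a critical point, and it must be the point $X_1$ that represents $\Gamma_1^+$. Thus $\overline X\le X_1$. In the same way $X_1\le\underline X$, so all three points coincide.

Finally, convergence of the amplitudes along a half-infinite block implies convergence in phase space. For the periodic orbits this holds because laps depend continuously on their end values. For $\mathbf 0$ it holds because $u\to0$ implies decay of the derivatives, by (1) and interpolation. This completes the proof of Theorem 2. ∎

### 4.3 Generalized and multi-oscillation solitons

**Corollary.** *Let $0\le\beta_2\le1/\sqrt6$. Choose an initial and a final object among $\mathbf 0,\Gamma_*,\Gamma_1^+,\Gamma_1^-$. Choose any finite list of the three periodic orbits, with any positive number of loops for each entry. Then there is an orbit from the initial to the final object that performs these loops in the given order.*

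Here a loop means a passage with the itinerary of the periodic orbit. By Theorem 2, long visits come arbitrarily close to that orbit.

*Proof.* Represent $k$ loops of $\Gamma_*$ by $\mathsf L^{2k}$. Represent $k$ loops of $\Gamma_1^\pm$ by $\mathsf L(\mathsf{WL})^k$, starting at an even position for $\Gamma_1^+$ and at an odd one for $\Gamma_1^-$. Concatenate these words and attach the half-infinite blocks of the initial and final objects. Insert a single $\mathsf L$ wherever the parity requires it. The resulting word is admissible. ∎

In particular, each ordered pair of the four objects is joined by infinitely many orbits. Every edge sequence in the connection graph of [3, Fig. 11] is realized; intermediate passages near $\mathbf 0$ correspond to finite blocks of $\mathsf S$. The table gives some examples.

| Word | Solution |
|---|---|
| $\mathsf S^\infty\mathsf L^\infty$ and $\mathsf S^\infty(\mathsf{LW})^\infty$ | EtoP connections to $\Gamma_*$ and to $\Gamma_1^\pm$ |
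| $\mathsf L^\infty(\mathsf{WL})^\infty$ and $\mathsf L^\infty\mathsf S(\mathsf{LW})^\infty$ | two PtoP connections from $\Gamma_*$ to $\Gamma_1^\pm$ |
| $(\mathsf{WL})^\infty(\mathsf{LW})^\infty$ | PtoP connection between $\Gamma_1^+$ and $\Gamma_1^-$ |
| $\mathsf L^\infty(\mathsf{WL})^k\mathsf L^\infty$ | generalized solitons with tails on $\Gamma_*$ |
| $\mathsf S^\infty\mathsf L^i(\mathsf{WL})^j\mathsf L^k\mathsf S^\infty$ | multi-oscillation solitons |

### 4.4 Connections at nearby energies

For each $P\in[0,1]$ there is $E_0>0$ such that Theorem 2 holds in every level $|E|<E_0$ for all words without $\mathsf S$. The periodic orbits are then replaced by their continuations in $E$.

Indeed, the laps used for these words have nonzero end values in one compact set, where $db/dy\ne0$. By the implicit function theorem they continue to small $E$. Their action, with $F-E$ in place of $F$, is $C^2$-close to $J$ and has the same symmetry. The proofs for these words use only strict inequalities on compact sets and the uniqueness of nondegenerate critical points, and both persist. Hence all these PtoP connections and generalized solitons exist on a common interval of energies.

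## 5. Truncated snaking of solitons

We return to the full range $0\le P<2$. For a soliton, let $n_-$ be the first index with $A_{n+1}\le A_n$, and let $n_+$ be the last index with $A_{n-1}\le A_n$. These are the first and last peaks of the amplitude sequence, and they exist by the tail property.

Put $D=n_+-n_-$. We call the soliton *single-peaked* if $D\le1$, which is the shape of the two primary solitons of [3]. Otherwise it is *multi-peaked*. In that case let $\ell$ be the length of the first descent, that is, the least $j\ge1$ with $A_{n_-+j+1}\ge A_{n_-+j}$, and set
$$\lambda=\min\{\ell,\lfloor D/2\rfloor\}.$$
Since $D\ge\ell+1$, we have $\ell/2\le\lambda\le\ell$. A *branch* is a connected set of pairs $(P,u)$ in $[0,2)\times C_0(\mathbb R)$ in which each $u$ is a soliton.

**Theorem 3.**

1. *On a branch, either all solitons are single-peaked, or all are multi-peaked with the same $D$ and the same $\lambda$.*
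2. *There is an absolute constant $c>0$ such that every multi-peaked soliton satisfies*
$$1-\tfrac32\beta_2^2=\delta\ge c/\lambda^2.$$

*Consequently, a branch that contains one multi-peaked soliton is bounded away from* **HH**.

A soliton of Theorem 2 whose word begins with $\mathsf S^\infty\mathsf L^k\mathsf W$ is multi-peaked with $\lambda\le k$. So the bound is uniform over this infinite family, whatever loops follow.

### 5.1 The invariant

*Proof of part 1.* By (1) and interpolation, uniform convergence of solitons implies uniform convergence of their derivatives. The tail property controls both tails uniformly.

On a compact interval, simple zeros of $u'$ persist. A double zero, say with $u'''>0$, also persists with total multiplicity two. To see this, note that $u'$ is locally convex for a nearby solution. At its minimum, (2) gives $u'(u'''+\frac P2u')=-F\le0$, so $u'\le0$ there. Hence the amplitude sequence varies continuously, and all strict inequalities between consecutive amplitudes persist.

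Suppose $A_n=A_{n+1}$. Then there is either a lap from $-A_n$ to $A_n$, which is odd by Lemma 1, or a point with $u=u''=0$. In both cases the whole soliton is $R_2$-symmetric, so $A_{n+1+j}=A_{n-j}$ for all $j$. This can happen at only one index, since two centers of symmetry would make $u$ periodic.

If the equality occurs at the first or last peak, then the soliton is single-peaked, and so are all nearby ones. If it occurs at the end of the first descent, then $D=2\ell+1$. Nearby solitons have the same $D$ and a first descent of length $\ell$ or $\ell+1$, so $\lambda$ does not change. An equality anywhere else affects neither $D$ nor $\ell$. The stated data are therefore locally constant. ∎

### 5.2 The first descent near HH

*Proof of part 2.* By (5) and (12), a positive local maximum of the amplitude sequence is at least $A_*$, and a positive local minimum is at most $A_*$. With $\varepsilon=\sqrt\delta$, Theorem 1 gives
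$$\text{positive local maxima}\ge\varepsilon,\qquad\text{local minima}\le\sqrt2\,\varepsilon. \tag{14}$$

We show that $\varepsilon\ell\to\infty$ along any sequence of multi-peaked solitons with $\varepsilon\to0$. Since $\lambda\ge\max\{1,\ell/2\}$, this proves the claim.

Let $\omega^2=P/2$ and $V=u''+\omega^2u$, so that $V''+\omega^2V=u^3-\varepsilon^2u$. Define complex variables $p,r$ by
$$u-iu'/\omega=\varepsilon pe^{i\omega x},\qquad V-iV'/\omega=\varepsilon^2re^{i\omega x}.$$
With $U=\operatorname{Re}(pe^{i\omega x})$ they satisfy
$$p'=-\frac{i\varepsilon}{\omega}\operatorname{Re}(re^{i\omega x})e^{-i\omega x},\qquad r'=-\frac{i\varepsilon}{\omega}(U^3-U)e^{-i\omega x}.$$
In the slow variable $X=\varepsilon x/(2\omega)$, the averaged system is
$$p_X=-ir,\qquad p_{XX}=p-\tfrac34|p|^2p. \tag{15}$$
Its solutions are global, since $|p_X|^2-|p|^2+\frac38|p|^4$ is conserved. By the first-order averaging theorem [14], solutions with convergent initial data converge to a solution of (15), uniformly on compact $X$-intervals.

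Fix a small $r_0<1$. Translate each soliton so that the norm of $(p,r)$ first reaches $r_0$ at $X=0$. By (14), this happens before the first peak. Along a subsequence, $(p,r)$ converges to a nonzero solution of (15) whose norm is at most $r_0$ for $X\le0$. The origin of (15) is hyperbolic, so this limit lies on its unstable manifold:
$$p_0(X)=\sqrt{8/3}\;e^{i\vartheta}\operatorname{sech}(X-X_0),\qquad X_0>0.$$

Fix $X_1>X_0$. On $[0,X_1]$, $|p|$ is bounded below. The zeros of $u'$ are therefore spaced by $\pi/\omega+O(\varepsilon)$ in $x$. At these zeros $u''=-\omega^2u+O(\varepsilon^2)$, so $A_n=\varepsilon|p|$. Moreover,
$$(|p|^2)'=-\frac{2\varepsilon}{\omega}\operatorname{Im}(pe^{i\omega x})\operatorname{Re}(re^{i\omega x}).$$
For frozen $p$ and $r$, the right side has period $\pi/\omega$. Integrating it between consecutive zeros gives
$$A_{n+1}^2-A_n^2=\tfrac\pi2\varepsilon^3\big[(|p_0|^2)_X+o(1)\big].$$

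Since $8/3>2$, we can choose a small $\kappa>0$ with $|p_0|>\sqrt2$ on $|X-X_0|\le2\kappa$. For small $\varepsilon$, the amplitudes increase on $[0,X_0-\kappa]$ and decrease on $[X_0+\kappa,X_1]$. By (14), they have no local minimum on $|X-X_0|\le2\kappa$. So the first descent covers $[X_0+2\kappa,X_1]$, and
$$\liminf\varepsilon\ell\ge\tfrac2\pi(X_1-X_0-2\kappa).$$
As $X_1$ is arbitrary, $\varepsilon\ell\to\infty$. ∎

## 6. Discussion and outlook

The connections and solitons found numerically in [3] now have an existence proof on an explicit parameter interval that contains $\beta_2=0$ and $\beta_2=0.4$. The proof covers all orders of visits and all numbers of loops. In the other direction, multi-peaked branches cannot reach **HH** at $\beta_2=\sqrt{2/3}$, and $\Gamma_*$ is no longer a saddle once $\beta_2\ge\sqrt5/3\approx0.745$. The fold of PtoP connections reported in [3], at $\beta_2\approx0.5511$, lies between our bounds $0.408$ and $0.745$.

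Several questions remain. We have not shown that a word determines its solution uniquely, or that the connections are transverse, and we have not located the folds. Theorem 2 gives periodic solutions for all periodic words, and solutions that switch between their itineraries, but convergence is proved only to $\mathbf 0$ and the primary orbits. The conjecture of [3] on connections between all further periodic orbits is therefore still open. Finally, our comparison principle needs $P\ge0$, so the emergence of these solutions from **BD** is not treated here.
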